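# Sharp conservation of bits in distributed sampling of bandlimited fields, and its failure on multidimensional grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded bandlimited field is observed by sensors with fixed thresholds, and a central unit must recover it in the uniform norm. Kumar, Ishwar and Ramchandran showed that sensor precision can be exchanged for sensor density, and gave an achievable scaling law for bounded regions. We find the optimal form of both results.

On the line, evenly spaced $b$-bit sensors of any density $N>1$ attain the optimal distortion $D=\Theta(1/(N2^b))$. They need only $\log_2(1/D)+O(1)$ bits per Nyquist interval, with no oversampling penalty.

On a bounded interval, the best distortion from $M$ one-bit sensors is $\Theta(1/M)$. It is $\Theta(\log M/(M\log\log M))$ if the sensors must stay in a fixed neighborhood of the interval. In both cases one network also attains the optimal distortion-rate law $D=2^{-(1+o(1))\sqrt{R\log_2R}}$.

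In dimension $d\ge2$ the conservation principle is false on uniform grids. The best thresholds lose a factor between $(\log N)^{d-1-o(1)}$ and $O((\log N)^d)$.

## I. Introduction

*Motivation:* Many coarse sensors can do the work of one precise sensor. Cvetković and Daubechies, later with Logan [2], showed this for comparators by recording where a bandlimited signal crosses a known dither. Kumar, Ishwar and Ramchandran [1] extended the idea to $b$-bit sensors, random fields and networks. They proved two main results.

- **Conservation of bits.** With $N$ sensors of $b$ bits per Nyquist interval, the error is $O(1/(N2^b))$. At $R$ bits per Nyquist interval it is $O(2^{-R/\lambda})$, for a fixed oversampling factor $\lambda>1$.
- **A scaling law.** On a bounded interval, $M$ one-bit sensors give error $O((\log M)^3/M)$. In terms of the total rate $R$, the error is $O(R2^{-\beta\sqrt R})$.

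Both are achievability results. We ask what the best laws are, and whether bits are still conserved when sensors are spread evenly over a plane or a volume.

*Contributions:* Table I summarizes the answers. The first four rows are Theorems 4.1 and 5.1, and each comes with a matching converse. The last row is Theorem 6.1, which holds uniformly in $b$.

**Table I.** Worst-case distortion.

| Setting | Bound in [1] | This paper |
|---|---|---|
| Line, density $N$ | $O(1/(N2^b))$, sensors bunched if $b>1$ | $\Theta(1/(N2^b))$ on the uniform grid, any $N>1$ |
| Line, rate $R$ | $O(2^{-R/\lambda})$ | $\Theta(2^{-R})$ |
| Interval, $M$ comparators | $O((\log M)^3/M)$ | $\Theta(1/M)$, or $\Theta\big(\frac{\log M}{M\log\log M}\big)$ if confined |
| Interval, total rate $R$ | $O(R2^{-\beta\sqrt R})$ | $2^{-(1+o(1))\sqrt{R\log R}}$ |
| Uniform grid, $d\ge2$ | not treated | between $\frac{(\log N)^{d-1-o(1)}}{N2^b}$ and $\frac{C(\log N)^d}{N2^b}$ |

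The rate benchmarks are classical. Kolmogorov and Tikhomirov [3] found the leading-order entropy of bandlimited functions per unit length, and of functions of exponential type on compact sets. Allard and Bölcskei [4] give refinements. Those results assume an encoder that sees the whole function. Here the benchmarks are attained by fixed comparators whose data are encoded in separate small groups. Huang and Zhang [5] obtain sharp rates for recovery from finitely many samples, but their samples are unquantized.

*Key ideas:* We keep the sweeping dither of [1], [2]. To remove the oversampling penalty, we let redundant samples be reported only modulo their prediction error. Undoing a modulo operation by prediction is the idea behind [6], [7]. Our predictor works at exactly the critical density, using product estimates of Levinson's type [8].

For the multidimensional converse, we construct a field whose graph avoids all the thresholds. The tool is Bang's sign-choosing argument [9], applied to the square of a polynomial kernel. We choose the kernel by a determinant maximization suggested by Forster's isotropic position [10].

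*Caveats:* Sensors are noiseless, and their thresholds are fixed in advance. The converses on sensor numbers therefore do not cover feedback quantizers [11] or quantizers with disconnected cells [12]. Our $b$-bit sensors use a gain as well as a dither offset. We do not optimize constants or decoding time. For $d\ge2$ we do not determine the exact power of $\log N$.

*Organization:* Section II gives the model, and Section III two basic tools. Sections IV, V and VI treat the line, bounded intervals and higher dimensions. Section VII concludes. The longer estimates are in the appendices.

*Notation:* $\log$ has base 2, $a_+=\max(a,0)$, and $\|\cdot\|$ is the supremum norm. The letters $C,c$ denote positive constants that may change from line to line.

## II. Modeling Assumptions and Fidelity Criteria

### A. Fields

Let $\mathcal B_d$ be the set of real continuous $f$ on $\mathbb R^d$ with $\|f\|\le1$ and distributional spectrum in $[-\pi,\pi]^d$. Write $\mathcal B=\mathcal B_1$. A Nyquist interval has length one.

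**Fact 2.1** (*Bernstein's inequalities* [13]). A bounded continuous $F$ with spectrum in $[-W,W]^d$ extends to an entire function satisfying
$$|F(z)|\le\|F\|e^{W\sum_i|\operatorname{Im}z_i|},\qquad \|\partial_iF\|\le W\|F\|.$$

The class $\mathcal B$ contains the normalized deterministic fields of [1]. It also contains almost every sample path of the bounded bandlimited stationary processes considered there [1, Sec. III]. Hence our achievability results on the line hold almost surely for those processes. Our converses concern the worst case over $\mathcal B_d$.

### B. Sensors and distortion

A *threshold* is a pair $(x,\theta)$, and its reading tells whether $f(x)>\theta$. A $b$-bit sensor consists of
$$q=2^b-1$$
thresholds at one location. A dither is a shift of these thresholds.

The distortion $D$ on a region is the largest pointwise reconstruction error there, over all fields in the class. If any two fields with the same data differ by at most $\eta$, then outputting any consistent field gives $D\le\eta$. If two fields with the same data differ by $\eta$ at a point of the region, then $D\ge\eta/2$.

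A scheme on the line has *rate* $R$ if it recovers $f$ on $[-L/2,L/2]$ from $RL+o(L)$ bits as $L\to\infty$. All our codes act on a single snapshot and never fail.

## III. Stations and Undetected Perturbations

A *station* is a group of $n$ consecutive sensors $x_0<\dots<x_{n-1}$ of the grid $\mathbb Z/N$, where $n=1$ or $n\le N/4$. Put
$$\Delta=2/n,\qquad \epsilon=2\Delta/q=4/(nq),\qquad u_i=-1+(i+1)\Delta .$$
Sensor $i$ has the thresholds $u_i-r\epsilon$ for $0\le r<q$.

The *output* of the station is a pair $(i,r)$. Here $i$ is the least index with $f(x_i)\le u_i$, which exists because $u_{n-1}=1$. The index $r<q$ is the largest one with $f(x_i)\le u_i-r\epsilon$.

For $\eta\ge\epsilon$, the *$\eta$-residue* of the output is $(i\bmod P_1,\ r\bmod P_2)$, where
$$P_1=\lfloor5+2\eta/\Delta\rfloor,\qquad P_2=\min(q,\lfloor2+\eta/\epsilon\rfloor).$$

**Lemma 3.1** (*Stations*). Let $f,g\in\mathcal B$.

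1. If $f$ and $g$ have the same output $(i,r)$, then $|f(x_i)-g(x_i)|\le\epsilon$.
2. The $\eta$-residue takes at most $21\eta/\epsilon$ values. If $|f-g|\le\eta$ on the station and the residues agree, then the outputs agree.

*Proof.* At adjacent sensors, the values of $f$ differ by at most $\pi/N\le\Delta/2$. Minimality of $i$ gives $u_i-2\Delta<f(x_i)\le u_i$. Since $q\epsilon=2\Delta$, we get $f(x_i)\in(u_i-(r+1)\epsilon,\,u_i-r\epsilon]$. This proves part 1.

Let $g$ have output $(i',r')$. Then
$$|i-i'|\Delta<2\Delta+\eta+|i-i'|\Delta/2,$$
so $|i-i'|<P_1$ and hence $i=i'$. Next, $|r-r'|<1+\eta/\epsilon$ and $|r-r'|<q$, so $r=r'$.

If $\eta\ge\Delta$, then $P_1P_2\le7q\eta/\Delta=14\eta/\epsilon$. Otherwise $P_1P_2\le7\cdot3\eta/\epsilon$. ∎

The sequence $f(x_i)-u_i$ is strictly decreasing. So the reporting sensor can identify itself from its own reading and one bit from its left neighbor.

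**Lemma 3.2** (*Undetected perturbations*). Let $(x_j,\theta_j)$ be the thresholds of any network on the line. Suppose $h\in\frac12\mathcal B$ and $\sum_j|h(x_j)|<1$. Then the distortion on any region containing $y$ is at least $|h(y)|/2$.

*Proof.* Take a constant $a$ uniformly from $[-\frac12,\frac12]$. Threshold $j$ separates the fields $a$ and $a+h$ with probability at most $|h(x_j)|$. So for some $a$, no threshold separates them. ∎

We will also use narrow polynomial bumps. For odd $k$, let $T_k$ be the Chebyshev polynomial and put $F_k(u)=(T_k(u)/(ku))^2$. This is an even polynomial of degree $2k-2$. Since $T_k(\sin\vartheta)=\pm\sin k\vartheta$,
$$F_k(0)=1,\qquad 0\le F_k(u)\le\min\{1,(ku)^{-2}\}\quad\text{for }|u|\le1. \tag{3.1}$$

## IV. Conservation of Bits at the Critical Rate

**Theorem 4.1** (*Sharp conservation of bits*).

(a) Let $\delta>0$. For every real $N\ge1+\delta$ and every $b\ge1$, there is a scheme with $b$-bit sensors on $\mathbb Z/N$ such that
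$$D\le\frac{C_\delta}{Nq},\qquad R\le\log(Nq)+C_\delta .$$
Different stations do not communicate with each other.

(b) Every network whose thresholds satisfy $\limsup_{T\to\infty}\#\{j:|x_j|\le T\}/(2T)\le\rho$, with $\rho\ge1$, has $D\ge1/(4\rho)$.

(c) Every scheme with distortion $D<1$ has $R\ge\log(1/D)$.

Taking $\rho=Nq$ shows that both bounds in (a) are optimal, up to a constant factor in $D$ and an additive constant in $R$. The range $N>1$ cannot be enlarged, because $\sin\pi Nt$ vanishes on the grid when $N\le1$.

### A. Achievability

Samples at the critical density do not control a bounded field. The next lemma, proved in Appendix A, says that a fixed number of extra samples gives local control.

**Lemma 4.2** (*Local control at the critical density*). There is an absolute integer $m$ with the following property. Let $B\ge1$. Let $Z$ consist of points $t_k$, $k\in\mathbb Z$, with $|t_k-k|\le2$, together with $m$ further points in $[-B,B]$. Suppose all these points are at least $1/16$ apart. Then every $h\in2\mathcal B$ satisfies
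$$\sup_{|t|\le B}|h(t)|\le C_B\sum_{z\in Z}\frac{|h(z)|}{1+z^2}.$$

*Proof of Theorem 4.1(a).* If $N<8$, let each sensor be a station, and put $a=1/N$. If $N\ge8$, let the stations be alternate blocks of $n=\lfloor N/4\rfloor$ sensors, and put $a=2n/N$. In both cases station $j$ lies in $[ja,ja+a/2]$, and
$$\tfrac18\le a\le\max\{\tfrac12,\tfrac1{1+\delta}\}<1,\qquad \epsilon\le\frac{32}{Nq}.$$

For each integer $k$, call the first station with $ja\ge k$ an *anchor*. The anchors are distinct, and the $k$-th lies in $[k,k+\frac32]$. Call the other stations *helpers*. Since $a$ is bounded away from 1, the gaps between helpers are bounded in terms of $\delta$. So there is $B=B(\delta)$ such that any $m+2$ consecutive helpers lie within distance $B$ of one integer.

Every anchor sends its full output. So do $m$ consecutive helpers near the origin. Every other helper sends its $C_0\epsilon$-residue, with $C_0=C_0(\delta)\ge1$ chosen below.

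Suppose $f$ and $g$ produce the same messages, and put $h=f-g$. By Lemma 3.1, $|h|\le\epsilon$ at one point of each anchor.

Suppose also that some $m$ consecutive helpers have equal outputs for $f$ and $g$. Each of them supplies one more point where $|h|\le\epsilon$. An integer translate of Lemma 4.2 gives
$$|h|\le C_0\epsilon$$
on an interval containing these helpers and the next helper on either side. This fixes $C_0$. By Lemma 3.1, those two next helpers also have equal outputs. Induction from the origin in both directions gives $\|h\|\le C_0\epsilon$.

Since $|h|\le2$, anchors at distance more than $B+1/\epsilon$ contribute $O(\epsilon)$ to the sum in Lemma 4.2. After enlarging $C_0$, we may ignore them at each step. Thus recovery on $[-L/2,L/2]$ uses only stations within a distance independent of $L$.

Per unit length there is one anchor, which sends at most $\log(Nq)+1$ bits. There are at most eight helpers per unit length, each sending $O_\delta(1)$ bits. The $m$ initial helpers do not affect the rate. ∎

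### B. Converses

*Proof of Theorem 4.1(b).* Let
$$\varphi(t)=\left(\frac{\sin(\pi t/2)}{\pi t/2}\right)^2 .$$
Then $\varphi\in\mathcal B$, $\varphi(0)=1$ and $\int\varphi=2$. Average $\sum_j\varphi(x_j-y)$ over $y\in[-T,T]$.

Fix $\gamma>0$. Thresholds with $|x_j|\le(1+\gamma)T$ contribute at most $2\rho(1+\gamma)+o(1)$. The others contribute $O_\gamma(1/T)$, because $\varphi(t)=O(t^{-2})$.

So for each $\eta<1/(2\rho)$, there is a $y$ for which Lemma 3.2 applies to $h=\eta\varphi(\cdot-y)$. ∎

*Proof of Theorem 4.1(c).* Consider real trigonometric polynomials of period $L$ and degree at most $L/2$. They form a space of dimension $\nu>L-1$, and its unit ball $U$ in the supremum norm lies in $\mathcal B$.

Let $E\subset U$ be the closure of a set of fields sharing one message. Then $E-E\subset2DU$. By the Brunn–Minkowski inequality, $\operatorname{vol}E\le D^\nu\operatorname{vol}U$. Hence at least $\nu\log(1/D)$ bits are needed. ∎

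## V. The Optimal Scaling Law on a Bounded Region

Fix $L\ge1$ and $A>0$. Let $I=[-L/2,L/2]$ be the region of interest, and let $I_A=[-L/2-A,L/2+A]$. Constants in this section may depend on $L$ and $A$. Put
$$H(D)=\frac{(\log(1/D))^2}{2\log\log(1/D)}.$$

**Theorem 5.1** (*Optimal scaling law*). The following hold for distortion on $I$, as $M\to\infty$ or $D\to0$.

(a) At most $M$ one-bit sensors on a uniform grid in $I_A$ attain
$$D=O\!\left(\frac{\log M}{M\log\log M}\right).$$
The stations encode separately and send at most $(1+o(1))H(D)$ bits in total.

(b) At most $M$ freely placed one-bit sensors attain $D=O(1/M)$. They pass a running sum along a chain to the central unit, and every link carries at most $(1+o(1))H(D)$ bits.

(c) Every network with $M\ge L$ thresholds has $D\ge L/(4M)$. If all its sensors lie in $I_A$, then $D\ge c\log M/(M\log\log M)$.

(d) Every scheme with distortion $D$ must deliver at least $(1-o(1))H(D)$ bits.

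Inverting $R\sim H(D)$ gives the optimal distortion-rate law
$$D=2^{-(1+o(1))\sqrt{R\log R}}.$$
In (a), as in [1], relays only need to forward messages. In (b), they must be able to add.

### A. Separate encoding on a uniform grid

The following lemma is proved in Appendix B.

**Lemma 5.2** (*Extrapolation and local recovery*). Let $h\in2\mathcal B$, $0<\sigma\le1/(4\pi)$, and $z_i\in[i\sigma,(i+\frac12)\sigma]$.

1. If $j\ge1$ and $|h(z_i)|\le\epsilon$ for $0\le i<j$, then for all real $t$,
$$|h(t)|\le18^j\Big(1+\frac{|t|}{j\sigma}\Big)^j(\epsilon+\sigma^j).$$
2. If $k\ge1$, $\sigma^k\le\epsilon$, and $|h(z_i)|\le\epsilon$ whenever $|i\sigma-t_0|\le1202k\sigma$, then $|h(t_0)|\le2\epsilon$.

*Proof of Theorem 5.1(a).* Use the grid $\mathbb Z/N$ with $N\asymp M$. Let $k$ be the least integer with $k^k\ge N$, so that $k\sim\log N/\log\log N$. Put $\gamma=\min(\frac12,A/5000)$.

Take as stations the alternate blocks of $n=\lfloor\gamma N/k\rfloor$ sensors that lie in $I_A$. There are $O(k)$ of them. Their spacing $\sigma$ and resolution $\epsilon$ satisfy
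$$\sigma=\frac{2n}{N}\le\frac{2\gamma}{k},\qquad \epsilon=\frac4n\asymp\frac kN,\qquad \sigma^k\le\frac1N\le\epsilon .$$

Number the stations from the left, starting at 0. Station 0 sends its full output. Station $i\ge1$ sends its $\eta_i$-residue, where
$$\eta_i=45^j(\epsilon+\sigma^j),\qquad j=\min(i,k).$$

Suppose $f$ and $g$ produce the same messages, and have the same outputs at all stations before $i$. Apply Lemma 5.2(1) to the preceding $j$ stations. It gives $|f-g|\le\eta_i$ on station $i$, so the outputs agree there by Lemma 3.1. By induction all outputs agree. Lemma 5.2(2) then gives $|f-g|\le2\epsilon$ on $I$.

Station $i$ sends at most $(\log N-\min(i,k)\log k)_++O(k)$ bits. The total is at most
$$\frac{(\log N)^2}{2\log k}+O(\log N+k^2)=(1+o(1))H(2\epsilon).\qquad∎$$

### B. Graded deployment

*Proof of Theorem 5.1(b).* Choose a real even Schwartz function $\psi$ whose Fourier transform equals $\frac12$ near $[-\pi,\pi]$ and vanishes outside $[-2\pi,2\pi]$. The oversampled Shannon formula gives
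$$f(t)=\sum_{j\in\mathbb Z}f(j/2)\,\psi(t-j/2),\qquad f\in\mathcal B .$$

Let $\eta$ be small and put $\ell=\log(1/\eta)$. Let $T$ be the least integer with $\sum_{|j|>T}\sup_{t\in I}|\psi(t-j/2)|\le\eta$. The rapid decay of $\psi$ gives $T\le\eta^{-o(1)}$.

At each point $j/2$ with $|j|\le T$, place $\lceil1/(\eta(1+j^2))\rceil$ comparators with evenly spaced thresholds in $(-1,1)$. This uses $O(1/\eta)$ sensors in all. The number of thresholds exceeded at $j/2$ determines a value $y_j\in[-1,1]$ with $|y_j-f(j/2)|\le\eta(1+j^2)$. Consequently
$$\sup_{t\in I}\Big|f(t)-\sum_{|j|\le T}y_j\psi(t-j/2)\Big|=O(\eta).$$

Expand $\psi(t-j/2)=\sum_kc_{jk}(2t/L)^k$. Fact 2.1 gives $|c_{jk}|\le C(\pi L)^k/k!$. Keeping only the terms $k<k_0$, for a suitable $k_0\sim\ell/\log\ell$, changes the sum by at most $\eta$ on $I$.

The chain visits the sensors from left to right and ends at the central unit. It carries $k_0$ running sums and the count at the current site. Site $j$ rounds each $y_jc_{jk}$ toward zero to a multiple of $\eta/((2T+1)k_0)$, and adds it to the $k$-th sum. The total rounding error on $I$ is at most $\eta$.

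The $k$-th sum takes at most $1+\eta^{-1-o(1)}(\pi L)^k/k!$ values. It therefore needs $(\ell-k\log\ell)_++o(\ell)$ bits, uniformly in $k<k_0$. The count needs $O(\ell)$ bits. The total is $(1+o(1))\ell^2/(2\log\ell)$. Take $\eta\asymp1/M$. ∎

### C. Converses

*Proof of Theorem 5.1(c).* With $\varphi$ as in Section IV, the average of $\sum_j\varphi(x_j-y)$ over $y\in I$ is at most $2M/L$. Lemma 3.2 gives $D\ge L/(4M)$.

Now suppose that all sensors lie in $I_A=[-T,T]$. Choose an odd $k\sim\frac13\log M/\log\log M$, and put
$$\omega=\frac{\pi}{2k},\qquad \eta=\frac{kL}{32TM},\qquad h_y(t)=\eta\,F_k\!\left(\frac{\sin\omega(t-y)}{2T\omega}\right).$$
The spectrum of $h_y$ lies in $[-\pi,\pi]$. The argument of $F_k$ never exceeds $k$ in modulus. Hence $\|h_y\|\le\eta(2k)^{2k}=M^{-1/3+o(1)}$.

For $t,y\in I_A$ and large $M$, the modulus of that argument lies between $|t-y|/(4T)$ and $1$. By (3.1), $\int_Ih_y(t)\,dy\le16T\eta/k$. So $\sum_jh_y(x_j)\le\frac12$ for some $y\in I$, and Lemma 3.2 gives $D\ge\eta/2$. ∎

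*Proof of Theorem 5.1(d).* Put $\ell=\log(1/D)$ and $k=\lceil\ell\rceil$. Consider the fields
$$\sum_{j<k}a_j\sin^j(\pi t/k)\in\mathcal B,$$
where $a_j$ ranges over the multiples of $3D(2k)^j$ in $[-1/k,1/k]$.

On $I$, the function $\sin(\pi t/k)$ takes every value in $[-1/k,1/k]$. By Chebyshev's extremal property, a polynomial of degree $j$ with leading coefficient $a$ has maximum modulus at least $|a|(2k)^{-j}$ on that interval. So any two of these fields differ by at least $3D$ somewhere on $I$, and they need different messages. The logarithm of their number is at least
$$\sum_{j<k}(\ell-j\log 2k-\log 3k)_+=(1+o(1))H(D).\qquad∎$$

## VI. Two and Higher Spatial Dimensions

In [1], distortion $O(1/N)$ is obtained in higher dimensions by placing the sensors along parallel lines. By Theorem 4.1, one might expect evenly spread sensors to do as well. They cannot.

Let $D_d^*(N,b)$ be the least distortion on $\mathbb R^d$ attainable with $b$-bit sensors on the grid $N^{-1/d}\mathbb Z^d$. The thresholds are arbitrary, and the decoder sees every reading.

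**Theorem 6.1** (*Failure of conservation on grids*). Let $d\ge2$ and $0<\alpha<d-1$. For all $N\ge N_0(d,\alpha)$ and all $b\ge1$,
$$\frac{(\ln N)^\alpha}{2Nq}\ \le\ D_d^*(N,b)\ \le\ \frac{C_d(\ln N)^d}{Nq}.$$

Thus $\log(1/D_d^*)=b+\log N-\Theta(\log\log N)$ for $d\ge2$, whereas the deficit is bounded for $d=1$. The upper bound is proved in Appendix D. The rest of this section proves the lower bound. All estimates are uniform in $q$ and in the thresholds.

### A. Setup

Fix $\kappa\in(0,\frac12)$ such that $\beta=d-1-\kappa$ satisfies $(1-\kappa)\beta>\alpha$. Fix an integer $s$ with $s\kappa(1-\kappa)>4d$. Put
$$\Lambda=\ln N,\qquad K=\Lambda^\alpha,\qquad \epsilon=\frac K{Nq}.$$
Choose an odd $k\sim\Lambda^{1-\kappa}$. Then $k^\beta/K\to\infty$ and $k\ln k=o(\Lambda)$.

Let $\phi\in\mathcal B_d$ be a nonnegative Schwartz function with $\phi(0)=1$. List the thresholds as $(x_j,\theta_j)$, and put $\epsilon_j=2\epsilon\phi(x_j)$. We will construct $f\in\frac12\mathcal B_d$ with
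$$|f(x_j)-\theta_j|\ge\epsilon_j\quad\text{for all }j. \tag{6.1}$$
Then $f$ and $f+\epsilon\phi$ have the same readings, and $D\ge\epsilon/2$ follows. Thresholds with $\epsilon_j=0$ impose no condition, so we discard them.

Put $\omega=\pi/(4k)$, and let $w(x)\in[-1,1]^d$ be obtained by applying $\sin(\omega\,\cdot)$ to each coordinate of $x$. Let $v(w)\in\mathbb R^p$, with $p=(2k+1)^d$, list the monomials in $w$ of degree at most $2k$ in each variable. Then $1\le|v(w)|^2\le p$.

Call a sensor, and its thresholds, *inner* if $|x|_\infty\le1/\omega$, and *outer* otherwise. For inner $x,y$,
$$|w(x)-w(y)|_\infty\ge\tfrac12\omega|x-y|_\infty .$$
Partition $[-1,1)^d$ into half-open cubes of side $k^{-s}$, called *cells*.

The following lemma is proved in Appendix C.

**Lemma 6.2** (*Small values on a large set*). Let $\Sigma$ be a positive definite $p\times p$ matrix. Suppose the set
$$\{w\in[-1,1)^d:\ v(w)^T\Sigma v(w)\le N^{-1/4}\}$$
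meets more than $2^dk^{s\beta}$ cells. Then, for large $N$, $\Sigma$ has at least $c_dk^\beta$ eigenvalues that are at most $N^{-1/5}$.

### B. A base field with no concentration of nearby thresholds

Let $f_0(x)=c_0+\sum_{i=1}^dc_iw_i(x)$. The coefficients are independent and uniform on $[-\frac1{4(d+1)},\frac1{4(d+1)}]$, so $\|f_0\|\le\frac14$. Define
$$a_j=\max\{N^{-1/2},\ \tfrac12|f_0(x_j)-\theta_j|\},\qquad \mu_j=\epsilon_j/a_j .$$
We call $\mu_j$ the *mass* of threshold $j$.

Each $f_0(x)$ has bounded density, so $\mathbb E[1/a_j]\le C\Lambda$. The expected total mass is therefore at most $CK\Lambda$. By the rapid decay of $\phi$, the expected outer mass is $o(1)$.

For distinct inner $x,y$, the pair $(f_0(x),f_0(y))$ has density at most $C/(\omega|x-y|_\infty)$. Hence, for inner thresholds at distinct sensors,
$$\mathbb E[\mu_i\mu_j]\le\frac{C\epsilon^2\Lambda^2}{\omega|x_i-x_j|_\infty}.$$
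Because $d\ge2$, counting grid points shell by shell gives, for any grid point $x$,
$$\sum_{y:\ 0<|y-x|_\infty\le r}\frac1{|x-y|_\infty}\le CNr^{d-1}. \tag{6.2}$$
This is the step that fails for $d=1$, and for sensors placed along lines.

For a cell $Q$, let $\mu(Q)$ be the mass of the inner thresholds with $w(x_j)\in Q$. There are $O(N\omega^{-d})$ inner sensors, and each sensor has mass at most $2KN^{-1/2}$. Apply (6.2) with $r=2k^{-s}/\omega$. This gives
$$\mathbb E\sum_Q\mu(Q)^2\le CK^2\Lambda^2\omega^{-2d}k^{-s(d-1)}+CK^2\Lambda N^{-1/2}\le C\Lambda^{4d}k^{-s(d-1)}.$$

By Markov's inequality, we can fix $f_0$ so that the total mass, the outer mass and $\sum_Q\mu(Q)^2$ are each at most four times their expectations. By Cauchy–Schwarz, any $2^dk^{s\beta}$ cells then have mass at most $C(\Lambda^{4d}k^{-s\kappa})^{1/2}=o(1)$. In summary:
$$\sum_j\mu_j\le CK\Lambda, \tag{6.3}$$
$$\text{the outer thresholds and any }2^dk^{s\beta}\text{ cells have total mass }o(1). \tag{6.4}$$

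### C. A kernel adapted to the thresholds

For a positive definite matrix $\Sigma$, write
$$\Omega(w)=v(w)^T\Sigma v(w),\qquad v_j=v(w(x_j)),\qquad \Omega_j=v_j^T\Sigma v_j .$$
Choose $\Sigma$ with $0\prec\Sigma\preceq N^{-1/10}\mathrm{Id}$ to maximize
$$\mathcal F(\Sigma)=\ln\det\Sigma-\sum_j\epsilon_j\Big(\frac1{a_j}-\frac1{\Omega_j}\Big)_+ .$$
The $j$-th term of the sum lies in $[0,\mu_j]$. So the sum is bounded and continuous, and a maximizer exists. We need two properties of it.

**Claim 1.** *Every eigenvalue of $\Sigma$ exceeds $N^{-1/2}$. In particular, $\Omega_j>N^{-1/2}$ for all $j$.*

Comparing with $N^{-1/10}\mathrm{Id}$ and using (6.3), we get
$$\ln\det(N^{-1/10}\Sigma^{-1})\le CK\Lambda .$$
Each eigenvalue that is at most $N^{-1/5}$ contributes at least $\Lambda/10$ to the left side, and no eigenvalue contributes negatively. So there are only $O(K)=o(k^\beta)$ such eigenvalues.

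By Lemma 6.2, the set $\{\Omega\le N^{-1/4}\}$ meets at most $2^dk^{s\beta}$ cells. By (6.4), the thresholds with $\Omega_j\le N^{-1/4}$ have total mass $o(1)$.

Suppose some eigenvalue is at most $N^{-1/2}$, and double it. The new matrix is admissible, and $\ln\det\Sigma$ increases by $\ln2$. Each $\Omega_j$ increases by at most $pN^{-1/2}$.

The terms with $\Omega_j\le N^{-1/4}$ increase by $o(1)$ in total. The function $\Omega\mapsto(1/a_j-1/\Omega)_+$ has slope at most $1/(a_j\Omega)$. So each remaining term increases by at most $pN^{-1/4}\mu_j$, and by (6.3) these increases also sum to $o(1)$. Thus $\mathcal F$ increases, a contradiction.

**Claim 2.** *Let $J=\{j:\Omega_j>a_j\}$. For every $w\in[-1,1]^d$,*
$$\sum_{j\in J}\epsilon_j\frac{(v_j^T\Sigma v(w))^2}{\Omega_j^2}\le\Omega(w). \tag{6.5}$$

For any $z\in\mathbb R^p$ and small $t>0$, the matrix $\Sigma-tzz^T$ is admissible. Passing to it can only decrease each term of the sum in $\mathcal F$. Divide the inequality $\mathcal F(\Sigma-tzz^T)\le\mathcal F(\Sigma)$ by $t$, and let $t\downarrow0$. Fatou's lemma gives
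$$\sum_{j\in J}\epsilon_j\frac{(z^Tv_j)^2}{\Omega_j^2}\le z^T\Sigma^{-1}z .$$
Take $z=\Sigma v(w)$.

### D. Avoiding every threshold

For signs $\zeta\in\{\pm1\}^J$, define
$$g_\zeta(x)=\sum_{j\in J}\zeta_j\epsilon_j\frac{(v_j^T\Sigma v(w(x)))^2}{\Omega_j^2}.$$
This is a polynomial of degree at most $4k$ in each $w_i(x)$. Since $4k\omega=\pi$, its spectrum lies in $[-\pi,\pi]^d$. By (6.5),
$$|g_\zeta(x)|\le\Omega(w(x))\le pN^{-1/10}. \tag{6.6}$$

Following Bang [9], choose $\zeta$ to maximize
$$\sum_{i\in J}\zeta_i\frac{\epsilon_i}{\Omega_i^2}\big(g_\zeta(x_i)+2f_0(x_i)-2\theta_i\big).$$
The series converges uniformly in $\zeta$, because $\sum_i\epsilon_i<\infty$, $\Omega_i>N^{-1/2}$, and $|f_0(x_i)-\theta_i|\le2\Omega_i$ on $J$. So the maximum over the compact set $\{\pm1\}^J$ is attained. Put $f=f_0+g_\zeta$. For large $N$, we have $f\in\frac12\mathcal B_d$.

The part of the objective that is quadratic in $\zeta$ is symmetric, and the $i$-th term of $g_\zeta(x_i)$ equals $\zeta_i\epsilon_i$. Hence flipping $\zeta_i$ changes the objective by
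$$-4\frac{\epsilon_i}{\Omega_i^2}\Big(\zeta_i\big(f(x_i)-\theta_i\big)-\epsilon_i\Big).$$
This change cannot be positive, so (6.1) holds for $i\in J$.

For $j\notin J$, Claim 1 gives $a_j\ge\Omega_j>N^{-1/2}$. Therefore $|f_0(x_j)-\theta_j|=2a_j\ge2\Omega_j$. By (6.6),
$$|f(x_j)-\theta_j|\ge\Omega_j>N^{-1/2}\ge\epsilon_j .$$
So (6.1) holds for every $j$, and the lower bound in Theorem 6.1 follows. ∎

## VII. Concluding Remarks

In one dimension, the orders of the distortion in [1] have been replaced by optimal ones. On the line the rate is optimal up to an additive constant, and on an interval it is optimal to first order. In higher dimensions, sensor density alone does not determine accuracy: a uniform grid loses $\Theta(\log\log N)$ bits that a deployment along lines keeps.

One question remains open here: the exact power of $\log N$ in Theorem 6.1, which lies between $d-1$ and $d$. The extra logarithm in the upper bound comes from a union bound. A similar logarithm separates the slab-covering theorem of Kupavskii and Pach [14] from the Makai–Pach conjecture discussed there.

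## Appendix A. Proof of Lemma 4.2

Write $t_k=k+\delta_k$, and define
$$G(z)=\prod_{|k|\le2}(z-t_k)\prod_{k\ge3}\Big(1-\frac z{t_k}\Big)\Big(1-\frac z{t_{-k}}\Big).$$
The product converges and is bounded on compact sets, uniformly in the choice of the $t_k$.

Let $z$ lie outside the open discs of radius $1/48$ about the points of $Z$. Assume $\operatorname{Im}z\ge0$, and put $z'=z+i$. We compare $G(z)$ with the product for $\sin\pi z'$. For $|k|\ge3$, the ratio of corresponding factors is
$$\frac{1-z/t_k}{1-z'/k}=\frac{1+(\delta_k+i)/(k-z')}{1+\delta_k/k}.$$
If $|k-z'|\ge6$, the logarithm of its modulus is
$$\operatorname{Re}\Big[(\delta_k+i)\Big(\frac1{k-z'}-\frac1k\Big)\Big]+O\big(k^{-2}+|k-z'|^{-2}\big).$$
The absolute values of these terms sum to $O(\ln(2+|z|))$. At most twelve other indices $|k|\ge3$ remain, and their ratios are bounded below in modulus. The five central factors cost at most $C(2+|z|)^5$.

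By conjugation symmetry, there is an absolute integer $m\ge1$ such that
$$|G(z)|\ge c(2+|z|)^{1-m}e^{\pi|\operatorname{Im}z|}$$
outside the discs. Let $\Gamma$ be $G$ times the monic polynomial vanishing at the $m$ extra points. Then, outside the discs,
$$|\Gamma(z)|\ge c_B(2+|z|)e^{\pi|\operatorname{Im}z|}. \tag{A.1}$$
For $\xi\in Z$, the minimum modulus principle applied to $\Gamma(z)/(z-\xi)$ on the disc about $\xi$ gives $|\Gamma'(\xi)|\ge c_B(1+|\xi|)$.

Fix $t\in[-B,B]\setminus Z$. Integrate $h(z)/(\Gamma(z)(z-t))$ over expanding rectangles of bounded aspect ratio that avoid the discs. By (A.1) and Fact 2.1, the integrand is $O(|z|^{-2})$. The residue theorem gives
$$h(t)=\sum_{\xi\in Z}h(\xi)\frac{\Gamma(t)}{\Gamma'(\xi)(t-\xi)}.$$
Since $\Gamma(\xi)=0$ and $\Gamma$ is uniformly bounded on compact sets, $|\Gamma(t)/(t-\xi)|\le C_B/(1+|\xi|)$. The lemma follows, with points $t\in Z$ covered by continuity. ∎

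## Appendix B. Proof of Lemma 5.2

*Part 1.* Put $U=|t|+j\sigma$. Then $|t-z_i|\le U$ for $0\le i<j$, and $|z_i-z_{i'}|\ge|i-i'|\sigma/2$. The moduli of the Lagrange basis polynomials at $t$ sum to at most
$$\sum_{i<j}\frac{(2U/\sigma)^{j-1}}{i!\,(j-1-i)!}=\frac{(4U/\sigma)^{j-1}}{(j-1)!}\le\Big(\frac{4eU}{j\sigma}\Big)^j .$$
By Fact 2.1, the interpolation remainder is at most
$$\frac{2(\pi U)^j}{j!}\le\sigma^j\Big(\frac{2e\pi U}{j\sigma}\Big)^j .$$
Since $2e\pi<18$, part 1 follows.

*Part 2.* Put $u=|t-t_0|/(k\sigma)$ and
$$W(t)=\Big(\frac{\sin(u/8)}{u/8}\Big)^{2k}.$$
The spectrum of $hW$ lies within $\pi+1/(4\sigma)\le1/(2\sigma)$ of the origin.

Apply part 1 to $k$ consecutive nodes starting next to $t_0$. This gives $|h(t)|\le2\epsilon(18(2+u))^k$. For $u\ge1200$, it follows that
$$|h(t)W(t)|\le2\epsilon\big(1152(2+u)/u^2\big)^k\le2\epsilon .$$
For $u\le1200$, there is a node within $\sigma$ of $t$ at which $|hW|\le\epsilon$. Fact 2.1 then gives $|h(t)W(t)|\le\epsilon+\frac12\|hW\|$. Hence $\|hW\|\le2\epsilon$. Since $W(t_0)=1$, part 2 follows. ∎

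## Appendix C. Proof of Lemma 6.2

Let $E$ be the set in the lemma. Start from the $2^d$ unit cubes of $[-1,1)^d$, and subdivide $s$ times, dividing each side by $k$. Since $E$ meets more than $2^dk^{s\beta}$ cells, some cube of side $k^{-i}$, with $0\le i<s$, has more than $k^\beta$ children that meet $E$.

Choose an integer $\nu=\nu(d)\ge2$ with $(1+14/\nu^2)^d\le\frac32$. Among these children, select $r\ge k^\beta/\nu^d$ whose index vectors are congruent modulo $\nu$. Pick points $w^1,\dots,w^r\in E$, one in each, and put
$$P_a(w)=\prod_{t=1}^dF_k\big(k^i(w_t-w^a_t)\big).$$

The matrix $(P_a(w^{a'}))$ is symmetric with unit diagonal. If two children have indices differing by $\nu z\ne0$ in some coordinate, then by (3.1) the corresponding factor is at most $4/(\nu z)^2$. So the off-diagonal row sums are at most $(1+14/\nu^2)^d-1\le\frac12$. All eigenvalues of the matrix are therefore at least $\frac12$.

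This matrix equals $PV$, where the rows of $P$ are the coefficient vectors of the $P_a$, and the columns of $V$ are the vectors $v(w^a)$. The coefficients of $F_k$ have absolute sum $e^{O(k)}$. So the operator norm of $P$ is at most $e^{O(k\ln k)}=N^{o(1)}$. It follows that $|Vy|\ge N^{-o(1)}|y|$ for all $y\in\mathbb R^r$.

On the other hand, $w^a\in E$ gives
$$(Vy)^T\Sigma(Vy)\le rN^{-1/4}|y|^2\le N^{-1/4+o(1)}|Vy|^2 .$$
The range of $V$ has dimension $r$, so the Courant–Fischer theorem finishes the proof. ∎

## Appendix D. The Upper Bound in Theorem 6.1

Put $\tau=N^{-1/d}$. Let $\sigma_0\le1/(2\pi d)$ be a sufficiently small constant depending on $d$. Choose a multiple $\sigma$ of $\tau$ in $[\sigma_0/2,\sigma_0]$, and put $S=8/\sigma$.

Write the grid points of $Q=[0,\sigma)^d$ as $(t,y)$, with $t\in\mathbb R$ and $y\in\mathbb R^{d-1}$. Assign the base thresholds
$$\theta(t,y)=S(t-\sigma/2)-\xi_y,$$
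where the $\xi_y$ are independent and uniform on $[0,4S\tau]$. Extend them periodically to all of the grid.

*Counting crossing surfaces.* For $f\in\mathcal B_d$, let $\Phi_f(\xi,y)$ be the solution $t$ of
$$t=\sigma/2+(\xi+f(t,y))/S .$$
For small $\sigma_0$, Fact 2.1 shows that the right side is a contraction of the closed unit disc, whenever $(\xi,y)$ lies in the complex unit polydisc. So $\Phi_f$ is holomorphic and bounded by 1 there. For real $y$ and $\xi\in[0,1]$,
$$|\Phi_f-\sigma/2|\le\sigma/4,\qquad \frac1{2S}\le\partial_\xi\Phi_f\le\frac2S .$$

The Taylor coefficients of $\Phi_f$ have modulus at most 1. On $[0,4S\tau]\times[0,\sigma]^{d-1}$, discard the terms of degree above $d$ in $\xi$, or above $C\ln N$ in some $y_i$. The error is $o(1/N)$.

Round the remaining $O((\ln N)^{d-1})$ coefficients to multiples of $N^{-2}$. This sorts the functions $\Phi_f$ into $\exp(O((\ln N)^d))$ classes, each of diameter at most $1/N$. Choose one representative from each class.

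*Hitting every surface.* Put $\eta=C_1(\ln N)^d/N$, so that $\eta=o(\tau)$. Fix a representative $\Phi$ and a row $y$. As $\xi$ runs over $[0,4S\tau]$, the value $\Phi(\xi,y)$ sweeps an interval of length at least $2\tau$, at speed at most $2/S$. Hence
$$\mathbb P\big(\Phi(\xi_y,y)\in\tau\mathbb Z+[2\eta,3\eta]\big)\ge\frac{\eta}{8\tau}.$$
There are $(\sigma/\tau)^{d-1}$ independent rows. They all fail with probability at most $\exp(-\sigma^{d-1}\eta N/8)$. For large $C_1$, a union bound gives offsets that work for every representative.

With these offsets, each $f\in\mathcal B_d$ has a sensor $(t,y)\in Q$ with $\Phi_f(\xi_y,y)-t\in[\eta,4\eta]$. Along a row, $f-\theta$ vanishes at $\Phi_f(\xi_y,y)$ and has slope in $[-2S,-S/2]$. At this sensor, therefore,
$$\theta<f\le\theta+W,\qquad W=8S\eta .$$
By translation invariance, the same holds in every period cube.

*Decoding.* Let $f$ and $g$ have the same readings.

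If $q=1$, use the base thresholds. Each cube then contains a point where $f-g<W$ and a point where $g-f<W$. By continuity, it contains a point where $|f-g|\le W$.

If $q\ge3$, use the thresholds $\theta+iW/(q-1)$ for $0\le i<q$. At the sensor found above, $|f-g|\le W/(q-1)$.

In both cases each cube contains a point where $|f-g|\le2W/q$. Fact 2.1 gives
$$\|f-g\|\le\frac{2W}q+\pi d\sigma\|f-g\|,$$
so $\|f-g\|\le4W/q=O((\ln N)^d/(Nq))$. ∎
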